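\documentclass[english,aps,manuscript]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Sharp $H$-theorems for the Brownian motion on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the horizontal component of the Brownian motion with drift $\mu>0$ on the hyperbolic space of dimension $n+1$, and determine which Tsallis entropies increase once it is rescaled to meet a constraint. Under the logarithmic constraint, the entropy of index $q$ increases if and only if $q\le1$. Under the variance-like constraint, it increases if and only if $1+2/(n+2\mu)\le q<1+2/n$. The two theorems stated by Vignat and Lamberti are the endpoint cases for $n=1$; we show that they do not follow from the Fokker-Planck equation alone, and supply a proof. At both endpoints we compute the exact asymptotics of the entropy deficit, which changes form at $\mu=2$. Finally, we prove an $H$-theorem for the angular component in the unit ball, a question left open by these authors.
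\end{abstract}
\maketitle

\section{Introduction}

An $H$-theorem asserts that the entropy of a constrained system grows with time. For a probability density function (p.d.f.) $f$ on $\mathbb{R}^n$, the entropies considered here are those of Shannon and of Tsallis \cite{Tsallis},
\[
h(f)=-\int f\log f,\qquad h_q(f)=\frac{1}{1-q}\left(\int f^q-1\right),\quad q>0,
\]
with $h_1=h$. The corresponding relative entropies are $h(f\Vert g)=\int f\log(f/g)$ and $h_q(f\Vert g)=(q-1)^{-1}(\int f^qg^{1-q}-1)$. They decrease along any linear Fokker-Planck equation, whatever $q$ \cite{Shiino}.

For which $q$ does the entropy itself increase? Vignat and Lamberti \cite{VL} raised this question for the $x$-component of the Brownian motion with drift $\mu$ on the hyperbolic plane. Comtet and Monthus \cite{CM} had shown that its p.d.f. solves
\begin{equation}
\partial_tf=D\,\partial_x\left[(1+x^2)\partial_xf+(2\mu+1)xf\right]\label{FP1}
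\end{equation}
and converges to a generalized Cauchy law. Two theorems are stated in \cite{VL}. The Shannon entropy increases if the process is rescaled so as to keep a logarithmic moment constant. The Tsallis entropy of index $(2\mu+3)/(2\mu+1)$ increases if it is rescaled so as to keep $\int x^2f^q$ constant. Both are deduced there from the decay of a relative entropy. That deduction is incomplete, because a time-dependent rescaling of a solution of (\ref{FP1}) is in general not a solution. We shall see that the first statement is in fact false for some solutions of (\ref{FP1}).

The related work known to us concerns the unscaled equation. Its relaxation spectrum is given in \cite{CM}, and its radial spectral gap in every dimension by Bonnefont, Joulin and Ma \cite{BJM}. Bakry, Gentil and Scheffer \cite{BGS} prove sharp Beckner inequalities for the generalized Cauchy laws. These control relative Tsallis entropies, in a range of indices that contains neither of the two indices above.

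The aim of this paper is to settle the question for every index, every positive drift and every dimension. Theorems \ref{T1} and \ref{T2} give necessary and sufficient conditions on $q$ for the two constraints, and show that the indices of \cite{VL} are endpoints of the admissible ranges. Theorem \ref{T3} gives the exact rates of convergence at these endpoints. Theorem \ref{T4} treats the angular component. The proofs of monotonicity for the rescaled process rest on one observation: its p.d.f. evolves by a local dilation whose rate increases with the distance to the origin.

\section{The Shannon entropy and the logarithmic constraint}

\subsection{General approach}

Throughout, $x\in\mathbb{R}^n$ and
\[
r=|x|,\qquad z=\log(1+r^2),\qquad\omega=\frac{r^2}{1+r^2},
\]
so that $x\cdot\nabla z=2\omega$. Radial functions are also viewed as functions of $r$ or of $z$. It is convenient to use the R\'enyi entropy $H_q(f)=(1-q)^{-1}\log\int f^q$, with $H_1=h$, of which $h_q$ is an increasing function.

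Let $f_t$ be radial p.d.f.s such that $m_t=-x\cdot\nabla\log f_t$ is positive for $x\neq0$ and
\begin{equation}
\partial_tf_t=-\dv(x\,v_tf_t)\label{cont}
\end{equation}
for some radial function $v_t$, the dilation rate. We assume here that we may differentiate under the integral sign and integrate by parts; this is checked below for the Brownian motion. Then
\[
\int m_tf_t^q=\frac nq\int f_t^q,\qquad\frac{d}{dt}\int f_t^q=q(1-q)\int v_tm_tf_t^q,\qquad\frac{d}{dt}h(f_t)=\int v_tm_tf_t.
\]
Denote by $\langle\cdot\rangle$ the average under the p.d.f. proportional to $m_tf_t^q$. These identities give $\frac{d}{dt}H_q(f_t)=n\langle v_t\rangle$ for every $q>0$.

Now let $\tilde f_t(x)=a_t^nf_t(a_tx)$ be a rescaled p.d.f., and put
\[
J_q(t)=H_q(\tilde f_t)=H_q(f_t)-n\log a_t.
\]
For each of our constraints, the scale will satisfy
\begin{equation}
\frac{\dot a_t}{a_t}=\frac{\langle v_tw_t\rangle}{\langle w_t\rangle}\label{scale}
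\end{equation}
for an explicit radial weight $w_t$. It follows that
\begin{equation}
J_q'(t)=-\frac{n}{\langle w_t\rangle}\Big(\langle v_tw_t\rangle-\langle v_t\rangle\langle w_t\rangle\Big).\label{cov}
\end{equation}
Suppose that $v_t$ is strictly increasing in $r$. By Chebyshev's covariance inequality, the bracket is negative if $w_t$ is strictly decreasing, and positive if $w_t$ is strictly increasing.

\subsection{The $x$-component of the Brownian motion in the Poincar\'e half-space}

Let $B$ and $W$ be independent Brownian motions in $\mathbb{R}$ and $\mathbb{R}^n$, $n\geq1$. The Brownian motion with drift $\mu>0$ in the half-space $\mathbb{R}^n\times(0,\infty)$, started at $(0,1)$, is
\[
X_t=\int_0^tY_s\,dW_s,\qquad Y_t=e^{B_t-\mu t}.
\]
Any other starting point reduces to this one by a translation and a dilation. The external drift vanishes for $\mu=n/2$. We have taken $D=1/2$; for general $D$, replace $t$ by $2Dt$. Set
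\[
\beta=\mu+\frac n2,\qquad R_t=\left(2\int_0^tY_s^2\,ds\right)^{-1},\qquad S_t=Y_t^2R_t,\qquad\gamma_\rho(x)=\left(\frac\rho\pi\right)^{n/2}e^{-\rho r^2}.
\]
Given $B$, the vector $X_t$ is Gaussian, so its p.d.f. is $f_t=\E\gamma_{R_t}$. By Dufresne's theorem \cite{Dufresne}, $R_t$ decreases to a gamma variable of parameter $\mu$. Hence $f_t$ converges to
\[
g(x)=\frac{\Gamma(\beta)}{\pi^{n/2}\Gamma(\mu)}(1+r^2)^{-\beta}.
\]
Under $g$, the variable $\omega$ has the beta law with parameters $n/2$ and $\mu$.

Since $\dot R_t=-2R_tS_t$ and $2\rho\,\partial_\rho\gamma_\rho=\dv(x\gamma_\rho)$, equation (\ref{cont}) holds with
\begin{equation}
v_t=\frac{\E[S_t\gamma_{R_t}]}{f_t}>0,\qquad\text{and moreover}\qquad m_t=2r^2\,\frac{\E[R_t\gamma_{R_t}]}{f_t}.\label{vm}
\end{equation}
Bounding $B$ by its running extrema shows that $R_t$, $1/R_t$ and $S_t$ have moments of all orders, locally uniformly in $t>0$. Thus $f_t$ decays faster than any power of $r$. By H\"older's inequality, $\E[(1+R_t)^k(1+S_t)^k\gamma_{R_t}]\le Cf_t^{1-\varepsilon}$ for all $k$ and all $\varepsilon\in(0,1)$. These two bounds justify the operations of the previous subsection for every $q>0$, also in the presence of polynomial weights.

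The essential property of the process is the following, proved in Annex A.

\begin{prop}\label{P1}
Let $u_t=f_t/g$. For every $t>0$ we have $v_t=-\partial_z\log u_t$, and $v_t$ is strictly increasing in $r$.
\end{prop}

In particular $u_t$ is decreasing in $r$, and
\begin{equation}
m_t=2\omega(\beta+v_t).\label{m}
\end{equation}
Inserting this in (\ref{cont}) gives back the Fokker-Planck equation
\begin{equation}
\partial_tf_t=\tfrac12\dv\left[(1+r^2)\nabla f_t+2\beta xf_t\right].\label{FP}
\end{equation}

The logarithmic constraint of \cite{VL} fixes $a_t$ by
\begin{equation}
\E\log\left(1+\frac{|X_t|^2}{a_t^2}\right)=\int gz=\psi(\beta)-\psi(\mu),\label{logc}
\end{equation}
where $\psi$ is the digamma function. Under it, $h(g)-h(\tilde f_t)=h(\tilde f_t\Vert g)$, so $g$ is the only maximizer of the Shannon entropy.

We first note that (\ref{FP}) and (\ref{logc}) alone cannot imply an $H$-theorem. Start (\ref{FP}) from $g_a(x)=a^{-n}g(x/a)$ with $a\ne1$. The normalized entropy is then maximal at $t=0$. If it never decreased, the solution would be of the form $g_{a(t)}$ at all times. But (\ref{FP}) would then require
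\[
\frac{\dot a}{a}=\frac{\beta(1-a^2)}{a^2+r^2}\qquad\text{for all }r,
\]
which forces $a=1$.

We return to the Brownian motion. Since $R_t>R_\infty$, we have $\int f_tz<\int gz$, and so $a_t<1$. Differentiating (\ref{logc}) gives
\[
\int\left(v_t-\frac{\dot a_t}{a_t}\right)\frac{2r^2}{a_t^2+r^2}\,f_t=0.
\]
By (\ref{m}), this is (\ref{scale}) with
\[
w_t=\frac{1+r^2}{a_t^2+r^2}\cdot\frac{1}{\beta+v_t}\cdot f_t^{1-q}.
\]
All three factors are positive. The first decreases strictly in $r$ because $a_t<1$, and the second by Proposition \ref{P1}. The third is nonincreasing if $q\le1$. In that case (\ref{cov}) gives $J_q'>0$. For $q>1$, we show in Annex C that $J_q(t)$ exceeds its limit for all large $t$. This proves our first result.

\begin{thm}\label{T1}
Let $n\ge1$ and $\mu>0$, and normalize $X_t$ by (\ref{logc}). If $0<q\le1$, the entropy $h_q(\tilde f_t)$ has a strictly positive derivative at every $t>0$. If $q>1$, it exceeds its limit $h_q(g)$ for all large $t$, so that no $H_q$-theorem holds.
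\end{thm}

\section{The Tsallis entropies and the variance-like constraint}

\subsection{General approach}

Fix $\eta>0$. The second constraint of \cite{VL} is
\begin{equation}
\int r^2\tilde f_t^q=\eta.\label{qc}
\end{equation}
Let $M_t=\int r^2f_t^q$. The left-hand side of (\ref{qc}) equals $a_t^{nq-n-2}M_t$. The constraint therefore determines $a_t$ unless $q=1+2/n$, a value which we exclude, and
\begin{equation}
J_q(t)=H_q(f_t)-\frac{n}{n+2-nq}\log\frac{M_t}{\eta}.\label{Jq}
\end{equation}
Two integrations by parts give
\[
\dot M_t=q\int v_tf_t^qr^2\big(2-(q-1)m_t\big),\qquad(n+2-nq)M_t=q\int f_t^qr^2\big(2-(q-1)m_t\big).
\]
Hence (\ref{scale}) holds with
\begin{equation}
w_t=\frac{2r^2}{m_t}-(q-1)r^2,\label{wq}
\end{equation}
and $\langle w_t\rangle$ has the sign of $n+2-nq$.

\subsection{The $x$-component of the Brownian motion in the Poincar\'e half-space}

The non-extensivity parameter of the limit law $g$ is
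\[
q_*=1+\frac1\beta=\frac{2\mu+n+2}{2\mu+n}<1+\frac2n.
\]
By (\ref{m}), the weight (\ref{wq}) can be written as
\[
w_t=\frac1\beta-\frac{1+r^2}{\beta}\cdot\frac{v_t}{\beta+v_t}-(q-q_*)r^2.
\]
Since $v_t$ is positive and increasing, $w_t$ is strictly decreasing for all $q\ge q_*$. By (\ref{cov}), $J_q'$ then has the sign of $n+2-nq$.

For $q\le1$ we use (\ref{vm}) instead. The ratio $\E[R_t\gamma_{R_t}]/f_t$ is the mean of $R_t$ under an exponential tilt with parameter $-r^2$, so it is strictly decreasing in $r$. Hence $w_t$ is strictly increasing, and $J_q'<0$. The remaining range $1<q<q_*$ is treated in Annex C. We obtain a complete classification.

\begin{thm}\label{T2}
Let $n\ge1$, $\mu>0$ and $q>0$ with $q\ne1+2/n$, and normalize $X_t$ by (\ref{qc}).
\begin{enumerate}
\item If $q_*\le q<1+2/n$, then $h_q(\tilde f_t)$ has a strictly positive derivative at every $t>0$.
\item If $q\le1$ or $q>1+2/n$, it has a strictly negative derivative at every $t>0$.
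\item If $1<q<q_*$, it exceeds its limit, which may be $-\infty$, for all large $t$.
\end{enumerate}
Thus the $H_q$-theorem holds if and only if $q_*\le q<1+2/n$.
\end{thm}

On the plane, the admissible range is $(2\mu+3)/(2\mu+1)\le q<3$. We also note that the Shannon entropy, which increases under the logarithmic constraint, decreases at fixed variance.

\section{Rates of convergence}

The large-time behavior is governed by $\delta(t)=u_t(0)-1=\sup u_t-1$. Put $\lambda=\mu^2/2$ for $\mu\le2$ and $\lambda=2(\mu-1)$ for $\mu\ge2$. This is the radial spectral gap of \cite{BJM}, in our time scale. Put also, for $\mu<2$,
\[
c_\mu=\frac{\Gamma(\mu)\,\Gamma\!\left(\frac{n+\mu}2\right)^2\Gamma\!\left(1-\frac\mu2\right)^2}{\mu^2\,\Gamma(\beta)\,\Gamma\!\left(\frac n2\right)}.
\]
The next estimates are of the type studied by Hariya and Yor \cite{HY} for exponential functionals. Annex B proves them in the form that we need.

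\begin{prop}\label{P2}
The following hold as $t\to\infty$.

(a) We have $v_t(0)\sim\lambda\delta(t)/n$ and
\[
\delta(t)\sim\begin{cases}c_\mu(2\pi t^3)^{-1/2}e^{-\lambda t},&\mu<2,\\ \frac{n}{n+2}(2\pi t)^{-1/2}e^{-\lambda t},&\mu=2,\\ \frac{n(\mu-2)}{2(\beta-1)}e^{-\lambda t},&\mu>2.\end{cases}
\]

(b) There is a nondecreasing, unbounded radial function $V>0$ with $\int Vg<\infty$, equal to $1+r^2$ if $\mu\ge2$, such that
\[
\int(g-f_t)\Phi=\frac{\delta(t)}n\left(\int Vg\;x\cdot\nabla\Phi+o(1)\right)
\]
for every locally Lipschitz radial $\Phi$ with $x\cdot\nabla\Phi$ bounded.

(c) We have $\int(u_t-1)^2g=\delta(2t)$. If $F$ is continuous on $[0,2]$, of class $C^2$ near $1$, and $F(1)=0$, then $\int F(u_t)g=\left(\frac12F''(1)+o(1)\right)\delta(2t)$.
\end{prop}

By (a), $\delta(2t)=o(\delta(t))$ for every $\mu$, and
\begin{equation}
\delta(t)^2=o(\delta(2t))\quad(\mu\le2),\qquad\delta(2t)\sim\frac{2(\beta-1)}{n(\mu-2)}\,\delta(t)^2\quad(\mu>2).\label{dd}
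\end{equation}

Consider first the deficit $\Delta(t)=h(g)-h(\tilde f_t)$ under (\ref{logc}), and write $\ell=-\log a_t>0$. The constraint reads
\[
\int(g-f_t)z=\int f_t\left[\log(1+e^{2\ell}r^2)-z\right].
\]
The bracket is at least $2\ell\omega$, and it equals $2\ell\omega+2\ell^2\omega(1-\omega)+O(\ell^3)$ uniformly in $r$. Moreover $\int g\omega=n/(2\beta)$ and $\int g\omega(1-\omega)=n\mu/(2\beta(\beta+1))$. By (b) we get $\ell=O(\delta(t))$ and
\begin{equation}
n\ell=\beta\int(g-f_t)z+o(\delta(t)).\label{ell}
\end{equation}
The same expansion, inserted in the identity $\Delta=h(f_t\Vert g)+\beta\int(g-f_t)z-n\ell$, gives
\[
\Delta=h(f_t\Vert g)-2\beta\ell\int(g-f_t)\omega+\left(\frac{n\mu}{\beta+1}+o(1)\right)\ell^2.
\]
The first term is equivalent to $\delta(2t)/2$ by (c). The others are $O(\delta(t)^2)$, so they are negligible for $\mu\le2$. For $\mu>2$, (b) and $\int gr^2=n/(2\mu-2)$ give
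\[
\int(g-f_t)\omega\sim\frac{\delta(t)}\beta,\qquad\ell\sim\frac{\beta\,\delta(t)}{n(\mu-1)},
\]
and therefore
\[
\frac{n\Delta(t)}{\delta(t)^2}\to\frac{\beta-1}{\mu-2}-\frac{2\beta}{\mu-1}+\frac{\mu\beta^2}{(\beta+1)(\mu-1)^2}=\frac{(n+2)\left[(2\mu-3)\beta+\mu-1\right]}{2(\mu-2)(\mu-1)^2(\beta+1)}.
\]

Consider next $q=q_*$ under (\ref{qc}), and the deficit $\Delta_*(t)=J_{q_*}(\infty)-J_{q_*}(t)$, which does not depend on $\eta$. Let $e_0=\int(u_t^{q_*}-1)g$ and $e_1=\int(u_t^{q_*}-1)g\omega$. By (b) and (c),
\[
e_0\sim\frac{\beta+1}{2\beta^2}\,\delta(2t),\qquad e_1=-q_*\int(g-f_t)\omega+O(\delta(2t))=O(\delta(t)).
\]
Since $g^{q_*}$ is proportional to $(1-\omega)g$, formula (\ref{Jq}) gives
\begin{align*}
\Delta_*&=\beta\log\left(1+\frac\beta\mu(e_0-e_1)\right)+\frac{n\beta}{2\mu}\log\left(1+\frac{2\beta}ne_1\right)\\
&=\frac{\beta^2}\mu e_0-\frac{\beta^4}{n\mu^2}e_1^2+o(\delta(2t)).
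\end{align*}
For $\mu\le2$ the term in $e_1^2$ is negligible. For $\mu>2$ we have $e_1\sim-(\beta+1)\delta(t)/\beta^2$. Together with (a) and (\ref{dd}), these computations yield the following.

\begin{thm}\label{T3}
As $t\to\infty$,
\[
\Delta(t)\sim\begin{cases}\dfrac{c_\mu}{8\sqrt\pi}\,t^{-3/2}e^{-\mu^2t},&0<\mu<2,\\[3mm]\dfrac{n}{4(n+2)\sqrt\pi}\,t^{-1/2}e^{-4t},&\mu=2,\\[3mm]\dfrac{n(n+2)(\mu-2)\left[(2\mu-3)\beta+\mu-1\right]}{8(\mu-1)^2(\beta-1)^2(\beta+1)}\,e^{-4(\mu-1)t},&\mu>2.\end{cases}
\]
Moreover $\Delta_*(t)\sim\frac{\beta+1}{\mu}\Delta(t)$ for $\mu\le2$, and
\[
\Delta_*(t)\sim\frac{n(n+2)(\mu-2)(\beta+1)}{4\mu^2(\beta-1)^2}\,e^{-4(\mu-1)t}\qquad\text{for }\mu>2.
\]
\end{thm}

For instance, on the plane without external drift, $\Delta(t)\sim\Gamma(3/4)^4(2\sqrt\pi)^{-1}t^{-3/2}e^{-t/4}$.

\section{The Brownian motion in the unit ball}

Map the half-space conformally onto the unit ball, sending the starting point to the center. Let $d_t$ be the hyperbolic distance from the center, and let $\Theta_t\in\mathbb{S}^n$ be the angular component. In \cite{VL}, an $H$-theorem for $\Theta_t$ is left open for lack of a closed Fokker-Planck equation. We use instead the conditional law of the angle given the radius, as Rogers and Pitman \cite{RP} did for the Euclidean Brownian motion with drift.

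Densities and entropies in this section refer to the uniform probability on $\mathbb{S}^n$. Let $\kappa=\mu-n/2$. If $\kappa=0$, then $\Theta_t$ is uniform and independent of $d_t$. We assume $\kappa\ne0$. Let $c$ be the cosine of the angle with the direction of the boundary point $y=\infty$, so that $1/y=\cosh d-c\sinh d$.

By the Cameron-Martin theorem, the law of the process up to time $t$ has the density $e^{-\kappa(\kappa+n)t/2}Y_t^{-\kappa}$ with respect to the law with $\kappa=0$. This has two consequences. First, given $d_t=d$, the p.d.f. of $\Theta_t$ is
\[
\Pi_d\propto(1-c\tanh d)^\kappa.
\]
Thus $\Theta_t$ has the p.d.f. $G_t=\E\Pi_{d_t}$. It is positive and continuous, because $d_t$ has all exponential moments when $\kappa=0$. Since $d_t\ge|\log Y_t|\to\infty$, it converges, for $c<1$, to $G_\infty=\Pi_\infty\propto(1-c)^\kappa$. On the disk this is $(1-\sin\theta)^{\mu-1/2}$; the exponent $\mu-1$ in \cite{VL} omits a Jacobian.

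Second, the spherical mean of $y^{-\kappa}$ is a positive radial eigenfunction of half the Laplacian, with eigenvalue $\kappa(\kappa+n)/2$. So $d_t$ has the law at time $t$ of the corresponding Doob transform of the radial process, which is a diffusion on $[0,\infty)$ started at $0$. Two copies of this diffusion stay ordered if they are merged when they meet. By the Markov property, $d_t$ is therefore stochastically nondecreasing in $t$. Its laws at two different times are distinct: otherwise they would repeat periodically, whereas $d_t\to\infty$.

Let $\xi=-c\operatorname{sign}\kappa$. For $0\le d<d'\le\infty$, the ratio $\Pi_{d'}/\Pi_d$ is strictly increasing in $\xi$. Hence $G_t$ is strictly increasing in $\xi$, and $G_t/G_\infty$ is strictly decreasing. Also, the mass given by $\Pi_d$ to $\{\xi>b\}$ is strictly increasing in $d$ for every $|b|<1$. The mass given by $G_t$ to this set is then strictly increasing in $t$. It follows that
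\[
\int\varphi(\xi)(G_t-G_s)>0\qquad(0<s<t)
\]
for every integrable, strictly increasing $\varphi$.

Take $F(u)=(u^q-u)/(q-1)$, or $F(u)=u\log u$ if $q=1$. By strict convexity of $F$,
\begin{align*}
h_q(G_s)-h_q(G_t)&\ge\int F'(G_s)(G_t-G_s)>0,\\
h_q(G_s\Vert G_\infty)-h_q(G_t\Vert G_\infty)&\ge-\int F'(G_t/G_\infty)(G_t-G_s)>0.
\end{align*}
The integrals in the second line are finite when $(q-1)\kappa<n/2$; otherwise the relative entropy is infinite at all times. Finally, uniformly in $t$, we have $G_t\le C$ if $\kappa>0$. If $\kappa<0$ we have $G_t\le CG_\infty$, because $1-c\tanh d\ge(1-c)/2$. Dominated convergence then gives $h_q(G_t\Vert G_\infty)\to0$. We have proved the following.

\begin{thm}\label{T4}
Let $n\ge1$, $\mu>0$ and $\mu\ne n/2$. The relative Shannon entropy $h(G_t\Vert G_\infty)$ of the angular component decreases strictly to $0$. So does $h_q(G_t\Vert G_\infty)$ for every $q>0$ for which it is finite, that is, for $(q-1)(\mu-n/2)<n/2$. The entropy $h_q(G_t)$ is strictly decreasing for every $q>0$.
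\end{thm}

The sign in the last statement reflects the fact that the angle is initially uniform.

\section{Conclusion}

The $H$-theorems for the rescaled hyperbolic Brownian motion follow from the monotonicity of its dilation rate, a property that general solutions of the Fokker-Planck equation do not have. Three facts emerge. First, each constraint admits a whole interval of entropic indices, and the index for which the limit law is the entropy maximizer is an endpoint of that interval. Second, the rescaling leaves the leading term of the Shannon deficit unchanged for $\mu\le2$, and changes its constant for $\mu>2$. Third, the angular component obeys an $H$-theorem without any rescaling.

\section{Annex A: proof of Proposition \ref{P1}}

We use Pr\'ekopa's theorem \cite{Prekopa}, which states that marginals of log-concave functions are log-concave. We also use Yor's formula (\cite{Yor}; see \cite[Theorem 4.1]{MY}). With $A_t=\int_0^tY_s^2ds$, and for any real $\mu$, it reads
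\begin{equation}
\mathbb{P}(A_t\in da,\ \log Y_t\in dy)=e^{-\mu y-\mu^2t/2}\exp\left(-\frac{1+e^{2y}}{2a}\right)\vartheta_t\!\left(\frac{e^y}a\right)\frac{da\,dy}a,\label{yor}
\end{equation}
where $\vartheta_t\geq0$ is the Hartman-Watson function
\begin{equation}
\vartheta_t(b)=\frac{b\,e^{\pi^2/2t}}{\sqrt{2\pi^3t}}\int_0^\infty e^{-s^2/2t-b\cosh s}\sinh s\,\sin\frac{\pi s}t\,ds.\label{HW}
\end{equation}
It is continuous and bounded by $C_tbe^{-b}$. In our variables, (\ref{yor}) becomes
\begin{equation}
\mathbb{P}(R_t\in d\rho,\ S_t\in d\sigma)=\frac12e^{-\mu^2t/2}\left(\frac\rho\sigma\right)^{\mu/2}e^{-\rho-\sigma}\,\vartheta_t(2\sqrt{\rho\sigma})\,\frac{d\rho\,d\sigma}{\rho\sigma}.\label{RS}
\end{equation}

We first need the log-concavity of $y\mapsto\vartheta_t(e^y)$. We get it by combining the argument of Brascamp and Lieb \cite{BL} for convex potentials with the known role of $\vartheta_t$ as an entrance law (see \cite{BO}). Consider the Feynman-Kac kernel
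\[
Q(y,y')=\frac{e^{-(y-y')^2/2t}}{\sqrt{2\pi t}}\;\E\left[\exp\left(-\frac12\int_0^te^{2(y'+B_s)}ds\right)\Big|\;y'+B_t=y\right].
\]
If the time integral is replaced by a Riemann sum, $Q$ becomes a marginal of a log-concave function. By Pr\'ekopa's theorem and dominated convergence, $Q$ is log-concave in $y$. Formula (\ref{yor}) with $\mu=0$ and $a=e^{-y'}/\tau$ gives
\[
Q(y,y')=\int_0^\infty\exp\left(-\frac{e^{y'}}2\Big(\tau+\frac1\tau\Big)\right)\exp\left(-\frac\tau2e^{2y-y'}\right)\vartheta_t(\tau e^y)\,\frac{d\tau}\tau.
\]
Divide by the integral of the first factor, which does not depend on $y$, and let $y'\to+\infty$. The normalized first factor concentrates at $\tau=1$, so the quotient tends to $\vartheta_t(e^y)$. This function is thus a pointwise limit of log-concave functions.

Next, let $p_t(x,x')$ be the p.d.f. of $X_t+Y_tx$ at $x'$:
\[
p_t(x,x')=\pi^{-n/2}\,\E\left[R_t^{n/2}\exp\left(-\big|\sqrt{R_t}\,x'-\sqrt{S_t}\,x\big|^2\right)\right].
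\]
Put $\zeta=1+|x|^2$ and $\zeta'=1+|x'|^2$. By (\ref{RS}), $p_t(x,x')$ is a constant times
\[
\iint\rho^{(n+\mu)/2}\sigma^{-\mu/2}\,e^{-\rho\zeta'-\sigma\zeta+2\sqrt{\rho\sigma}\,x\cdot x'}\,\vartheta_t(2\sqrt{\rho\sigma})\,\frac{d\rho\,d\sigma}{\rho\sigma}.
\]
The substitution $(\rho,\sigma)\mapsto(\rho\zeta/\zeta',\sigma\zeta'/\zeta)$ shows that $g(x)p_t(x,x')=g(x')p_t(x',x)$. Since $f_t=p_t(0,\cdot)$, we obtain
\begin{equation}
u_t(x)=\frac{p_t(x,0)}{g(0)}=\frac{\Gamma(\mu)}{\Gamma(\beta)}\,\E\left[R_t^{n/2}e^{-S_tr^2}\right].\label{u}
\end{equation}
The same substitution, with an extra factor $\sigma$ in the integrand, gives
\[
\E[S_t\gamma_{R_t}]=g\,\frac{\Gamma(\mu)}{\Gamma(\beta)}\,(1+r^2)\,\E\left[R_t^{n/2}S_te^{-S_tr^2}\right]=-g\,\partial_zu_t.
\]
This is the identity $v_t=-\partial_z\log u_t$.

By (\ref{RS}) and (\ref{u}), $u_t$ is a constant times the integral, with respect to $\log\rho$ and $\log\sigma$, of
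\[
\rho^{(n+\mu)/2}\sigma^{-\mu/2}\,e^{-\rho-\sigma e^z}\,\vartheta_t(2\sqrt{\rho\sigma}).
\]
This function is jointly log-concave in $(\log\rho,\log\sigma,z)$. Hence $u_t$ is log-concave in $z$, and $v_t$ is nondecreasing. By (\ref{u}), $v_t$ is analytic for $z>0$. If it were constant on an interval, it would be constant everywhere. Then $f_t$ would be proportional to a power of $1+r^2$, contradicting its rapid decay. So $v_t$ is strictly increasing.

\section{Annex B: proof of Proposition \ref{P2}}

Let $\nu_t(d\rho)=\E[S_t;R_t\in d\rho]$, so that $v_tf_t=\int\gamma_\rho\,\nu_t(d\rho)$. In each regime we find $\alpha(t)$ such that $\nu_t/\alpha(t)$ converges to a finite measure $\nu$, weakly and with all moments of nonnegative order.

\emph{Case $\mu<2$.} Let $K_0$ be the Macdonald function. Using $|\sin s|\le|s|$ in (\ref{HW}) and integrating by parts, we find that $\sqrt{2\pi t^3}\,\vartheta_t$ is bounded by $e^{\pi^2/2t}K_0$ and converges to $K_0$; compare \cite[(2.11)]{MY}. By (\ref{RS}) and dominated convergence, we may take $\alpha(t)=(2\pi t^3)^{-1/2}e^{-\lambda t}$ and
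\[
\nu(d\rho)=\frac12\rho^{\mu/2-1}e^{-\rho}\left(\int_0^\infty\sigma^{-\mu/2}e^{-\sigma}K_0(2\sqrt{\rho\sigma})\,d\sigma\right)d\rho.
\]
The representation $2K_0(2\sqrt{\rho\sigma})=\int_0^\infty e^{-\rho\tau-\sigma/\tau}d\tau/\tau$ reduces the moments of $\nu$ to beta integrals. In particular,
\[
\int\rho^{n/2}\,d\nu=\frac{\Gamma\!\left(\frac{n+\mu}2\right)^2\Gamma\!\left(1-\frac\mu2\right)^2}{4\,\Gamma\!\left(1+\frac n2\right)}.
\]

\emph{Case $\mu>2$.} Formula (\ref{RS}) shows that
\begin{equation}
\nu_t(d\rho)=e^{-2(\mu-1)t}\,\rho\;\mathbb{P}^{(\mu-2)}(R_t\in d\rho),\label{shift}
\end{equation}
where the superscript indicates the drift. By Dufresne's theorem and dominated convergence, we may take $\alpha(t)=e^{-\lambda t}$ and $\nu(d\rho)=\rho^{\mu-2}e^{-\rho}d\rho/\Gamma(\mu-2)$.

\emph{Case $\mu=2$.} Identity (\ref{shift}) still holds. Bougerol's identity \cite[(3.1)]{MY} states that, for $b\ge0$,
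\[
\sqrt{2\pi t}\;\E^{(0)}\left[R_t^{1/2}e^{-bR_t}\right]=\sqrt{\frac\pi{1+b}}\,\exp\left(-\frac{(\operatorname{arsinh}\sqrt b)^2}{2t}\right).
\]
The right-hand side is analytic near $b=0$. It converges, together with all its derivatives at $0$, to the Laplace transform of $\rho^{-1/2}e^{-\rho}d\rho$. So we may take $\alpha(t)=(2\pi t)^{-1/2}e^{-\lambda t}$ and $\nu(d\rho)=e^{-\rho}d\rho$.

In all cases, $v_tf_t/\alpha(t)$ converges pointwise to $\int\gamma_\rho\,d\nu$. The total masses converge too, so the convergence holds in $L^1$ by Scheff\'e's lemma. Put
\[
k(t)=v_t(0)u_t(0)\sim\alpha(t)\,\frac{\Gamma(\mu)}{\Gamma(\beta)}\int\rho^{n/2}\,d\nu.
\]
Then $v_tf_t/k(t)\to Vg$ pointwise and in $L^1$, where $Vg$ is proportional to $\int\gamma_\rho\,d\nu$. Since $V=\lim v_t/v_t(0)$, it is nondecreasing. For $\mu\ge2$, direct integration gives $V=1+r^2$. For $\mu<2$, the density of $\nu$ is at least a constant times $\rho^{\mu/2-1}$ on $(0,1)$. Hence $V$ is at least a constant times $(1+r^2)^{\mu/2}$, and is unbounded.

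Equation (\ref{cont}) at $x=0$ gives $\delta(t)=n\int_t^\infty k(s)\,ds\sim nk(t)/\lambda$. Inserting the three values of $\int\rho^{n/2}d\nu$ proves (a).

For (b), note that $|\Phi|\le C(1+z)$ and that $f_t\le2g$ for large $t$. Thus $\int f_t\Phi\to\int g\Phi$, and (\ref{cont}) gives
\[
\int(g-f_t)\Phi=\int_t^\infty\left(\int v_sf_s\;x\cdot\nabla\Phi\right)ds.
\]
The $L^1$ convergence above now proves (b).

For (c), write $X_{t+s}+Y_{t+s}x=X_t+Y_t(X'_s+Y'_sx)$, with $(X',Y')$ an independent copy of the process. This is the Chapman-Kolmogorov equation for $p_t$. Together with (\ref{u}), it gives
\[
u_{t+s}(x)=\E\,u_t(X_s+Y_sx).
\]
Taking $x=0$ and $s=t$ yields $u_{2t}(0)=\int u_t^2g$, which is the first claim.

Now take $|x|=e^{3\mu t/4}$ in a fixed direction. Then $X_{7t/8}+Y_{7t/8}x\to X_\infty$ almost surely. Also $u_{t/8}$ is eventually bounded by $2$ and tends to $1$ locally uniformly, being monotone in $r$. Hence
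\[
u_t(x)=\E\,u_{t/8}(X_{7t/8}+Y_{7t/8}x)\to1.
\]
By monotonicity, $u_t\to1$ uniformly on $\{r\le e^{3\mu t/4}\}$. The complement of this ball has $g$-measure $O(e^{-3\mu^2t/2})$, which is $o(\delta(2t))$ because $2\lambda\le\mu^2$. Taylor's formula on the ball, with $\int(u_t-1)g=0$, completes the proof.

\section{Annex C: sharpness of the indices}

We use the following remark. Suppose that $\Phi$ is smooth and radial, that $\int g\,x\cdot\nabla\Phi=0$, and that $x\cdot\nabla\Phi$ is negative for $0<r<r_0$ and positive for $r>r_0$. Since $V$ is nondecreasing and unbounded,
\begin{equation}
\int Vg\;x\cdot\nabla\Phi=\int\big(V-V(r_0)\big)\,g\;x\cdot\nabla\Phi\in(0,+\infty].\label{sign}
\end{equation}
Let $q>1$ and $P=\int g^q$. For large $t$ we have $u_t\le2$, so $H_q(f_t)\to H_q(g)$ and $|u_t^q-1-q(u_t-1)|\le C(u_t-1)^2$. By Proposition \ref{P2}(c), the integral of this error against $g$ is $o(\delta(t))$.

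\emph{The logarithmic constraint.} Here $J_q(\infty)=H_q(g)$. The inequality $\log b\le b-1$ and (\ref{ell}) give
\[
J_q(t)-J_q(\infty)\ge\frac{\int(1-u_t^q)g^q}{(q-1)P}+n\ell=\int(g-f_t)\Phi+o(\delta(t)),\qquad\Phi=\beta z+\frac{q\,g^{q-1}}{(q-1)P}.
\]
The function $x\cdot\nabla\Phi=2\beta\omega\,(1-qg^{q-1}/P)$ is bounded, and its integral against $g$ is $n-n=0$. Its last factor is strictly increasing, so (\ref{sign}) applies. By Proposition \ref{P2}(b), $J_q(t)>J_q(\infty)$ for large $t$. This completes the proof of Theorem \ref{T1}.

\emph{The variance-like constraint, with $1<q<q_*$.} Let $M=\int r^2g^q$. If $M=\infty$, then $M_t\to\infty$ by Fatou's lemma, and $J_q(t)\to-\infty$ by (\ref{Jq}). Otherwise $M_t\to M$, and $\log b\le b-1$ gives
\[
J_q(t)-J_q(\infty)\ge\frac1q\int(1-u_t^q)\,g\,\Phi,\qquad\Phi=q\,g^{q-1}\left(\frac1{(q-1)P}+\frac{nr^2}{(n+2-nq)M}\right).
\]
Integration by parts shows that the two terms of $\Phi$ contribute $-n$ and $+n$ to $\int g\,x\cdot\nabla\Phi$. Write $\Phi=(1+r^2)^{-p}(c_1+c_2r^2)$, with $c_1,c_2>0$ and $p=\beta(q-1)$. Then
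\[
x\cdot\nabla\Phi=2r^2(1+r^2)^{-p-1}\big(c_2-pc_1+(1-p)c_2r^2\big).
\]
The assumption $q<q_*$ means that $p<1$, so the last factor is strictly increasing and (\ref{sign}) applies.

Choose $T>r_0$ so large that $\int_{r<T}Vg\;x\cdot\nabla\Phi>0$ and $\log(1+T^2)>2n/\lambda$. Proposition \ref{P1} gives $\log u_t\le\delta(t)-v_t(0)z$. By Proposition \ref{P2}(a), it follows that $u_t\le1$ on $\{r\ge T\}$ for large $t$. Let $\Phi_T(r)=\Phi(\min(r,T))$, which is bounded and is at most $\Phi$. Then
\begin{align*}
J_q(t)-J_q(\infty)&\ge\frac1q\int(1-u_t^q)\,g\,\Phi_T=\int(g-f_t)\Phi_T+o(\delta(t))\\
&=\frac{\delta(t)}n\left(\int_{r<T}Vg\;x\cdot\nabla\Phi+o(1)\right),
\end{align*}
which is positive for large $t$. This completes the proof of Theorem \ref{T2}.

\end{document}
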